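# Almost surely constrained convex optimization without multipliers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study stochastic composite convex problems whose linear inclusion constraints must hold almost surely and are accessible only by sampling. Fercoq, Alacaoglu, Necoara and Cevher obtained the rates $O(\log n/\sqrt n)$ and, under restricted strong convexity, $O(\log n/n)$, assuming a square-integrable Lagrange multiplier. We remove both the logarithms and this assumption. Given a bound on the distance to a solution, $O(n)$ samples suffice to make the objective excess and the root-mean-square violation $O(1/\sqrt n)$, in any dimension and with no constraint qualification. A convex program attains this rate. One-pass stochastic gradient methods attain it up to a factor $\log\log n$, and exactly when a square-integrable multiplier exists. For strongly convex objectives we obtain rates that adapt to the integrability of the multiplier, including $O(1/n)$ in the square-integrable case. Lower bounds show that these rates are optimal even when the objective is known.

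## 1 Introduction

Hard-margin classification, streaming basis pursuit and semi-infinite programming impose one constraint for each possible data point. They are instances of

$$
\min_{x\in\mathbb R^d}\ \{P(x):=F(x)+h(x)\}\quad\text{subject to}\quad A(\xi)x\in b(\xi)\ \text{ almost surely},\tag{1.1}
$$

where $F(x)=\mathbb E f(x,\xi)$ is convex and smooth, $h$ is convex and proximable, and $b(\xi)$ is a random convex set.

The SASC method of Fercoq et al. [1] solves (1.1) by stochastic proximal gradient steps on a quadratic penalty. Its analysis needs a multiplier $y_\star\in L^2$, and its objective bound grows with $\|y_\star\|^2$. Such a multiplier is necessarily large when the constraints that determine the solution are rarely drawn. For continuous distributions it often does not exist, even for a disc described by its tangents (Section 2).

We let the observed violations determine the weight given to the objective. The underlying fact is that a run with large violations certifies that its objective values lie *below* the optimum. This surplus pays for continuing with a smaller step size. Our contributions are:

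- For general convex objectives, we prove an $O(1/\sqrt n)$ sample bound without multipliers, error bounds or Slater points.
- We give one-pass methods that use the same inexpensive step as SASC and nearly attain this bound.
- For restricted strongly convex objectives, we remove the logarithm and allow multipliers in $L^p$, $1\le p\le2$.
- We prove matching lower bounds.

| Objective | Result | Multiplier | Objective error | RMS violation |
|---|---|---|---|---|
| convex | SASC [1] | $L^2$ | $\log n/\sqrt n$ | $\sqrt{\log n/n}$ |
| | Theorem 3.3, one pass | $L^2$ | $1/\sqrt n$ | $1/\sqrt n$ |
| | Theorem 3.3, one pass | none | $1/\sqrt n$ | $\sqrt{\log n/n}$ |
| | Theorem 4.1, one pass | none | $\log\log n/\sqrt n$ | $\log\log n/\sqrt n$ |
| | **Theorem 3.4, convex program** | **none** | $1/\sqrt n$ | $1/\sqrt n$ |
| strongly convex | SASC [1] | $L^2$ | $\log n/n$ | $\sqrt{\log n}/n$ |
| | Theorem 3.5, one pass | $L^p$ | $n^{2/p-2}$ | $n^{1/p-3/2}$ |

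Here $n$ counts samples, in expectation for Theorem 4.1. In the rows without a multiplier, the objective error is the excess over the optimal value. Our methods for general convex objectives take as input a bound on the distance to a solution. Theorem 3.6 shows that both features are unavoidable for an optimal multiplier-free guarantee.

**Roadmap.** Section 2 fixes the assumptions. Section 3 contains the methods, their rates and the lower bounds. Section 4 gives two extensions, and Section 5 compares with earlier work. All proofs are in the appendix.

## 2 Preliminaries

**Notation.** Norms are Euclidean, $\Pi_K$ is the projection onto $K$, $t_+=\max\{t,0\}$, and $\|y\|_p=(\mathbb E\|y(\xi)\|^p)^{1/p}$. All data are measurable in $\xi$. We assume throughout:

1. $F$ is convex and $L$-smooth, and $h$ is proper, closed and convex. For every $x$, $\mathbb E\nabla f(x,\xi)=\nabla F(x)$ and $\mathbb E\|\nabla f(x,\xi)-\nabla F(x)\|^2\le\sigma^2$.
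2. The sets $b(\xi)$ are closed and convex, and $\|A(\xi)\|\le1$. The latter is the boundedness assumption of [1] after rescaling.
3. Problem (1.1) has a solution $x_\star$ with $\partial P(x_\star)\ne\emptyset$. We write $P_\star=P(x_\star)$ and $G=\operatorname{dist}(0,\partial P(x_\star))$.

Subdifferentiability at $x_\star$ is automatic when $h$ is a finite convex function plus an indicator. It also follows from the saddle-point assumption of [1].

**Smoothing.** Define
$$
\rho(x,\xi)=\operatorname{dist}(A(\xi)x,b(\xi)),\qquad V(x)=\big(\mathbb E\rho(x,\xi)^2\big)^{1/2},
$$
and let $g(x,\xi)=A(\xi)^\top\big(A(\xi)x-\Pi_{b(\xi)}(A(\xi)x)\big)$ be the gradient of $\rho^2/2$. Both $\rho(\cdot,\xi)$ and $V$ are convex and $1$-Lipschitz. By the projection inequality, almost surely
$$
\rho(x_\star,\xi)=0,\qquad \|g(x,\xi)\|\le\rho(x,\xi),\qquad \langle g(x,\xi),x-x_\star\rangle\ge\rho(x,\xi)^2.\tag{2.1}
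$$
The step of SASC is a stochastic proximal gradient step on $P+V^2/(2\beta)$ with $\beta=4\alpha$:
$$
T_\alpha(x,\xi)=\operatorname{prox}_{\alpha h}\big(x-\alpha\nabla f(x,\xi)-\tfrac14 g(x,\xi)\big).
$$

**Duality.** A *multiplier* is an integrable $y_\star$ such that $y_\star(\xi)$ is almost surely normal to $b(\xi)$ at $A(\xi)x_\star$, and $-\mathbb E[A(\xi)^\top y_\star(\xi)]\in\partial P(x_\star)$. The saddle points of [1] correspond to multipliers in $L^2$.

For an example with no multiplier, minimize $-x_1$ over $\mathbb R^2$ subject to $\langle\xi,x\rangle\le1$, with $\xi$ uniform on the unit circle. At $x_\star=(1,0)$ almost every constraint is inactive, so a multiplier would have to vanish, which is impossible. This affects the rate. At $(1+u,0)$ with small $u>0$, the function $V^2$ has order $u^{5/2}$ and its derivative has order $u^{3/2}$. The minimizer of $P+V^2/(2\beta)$ therefore has $V\asymp\beta^{5/6}$. For the SASC schedule $\beta\asymp n^{-1/2}$, this is $n^{-5/12}$.

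We use a substitute for $\|y_\star\|_2$. For $\mu\ge0$, call a pair $Y,Z\ge0$ *$\mu$-admissible* if
$$
P(x)-P_\star+YV(x)+Z\|x-x_\star\|\ge\tfrac\mu2\|x-x_\star\|^2\quad\text{for all }x.\tag{2.2}
$$
Let $\Lambda_n(\mu)$ be the infimum of $Y+\sqrt n\,Z$ over these pairs, and let $\Lambda_n=\Lambda_n(0)$. None of our methods needs to know these numbers.

**Lemma 2.1.** *Let $P$ be $\mu$-strongly convex, where $\mu=0$ is allowed. Then $\Lambda_n(\mu)\le G\sqrt n$. If there is a multiplier in $L^p$, $1\le p\le2$, then*
$$\Lambda_n(\mu)\le2\|y_\star\|_p\,n^{1/p-1/2}.$$
*For $p=2$, the pair $(\|y_\star\|_2,0)$ is $\mu$-admissible.*

**Optimality conditions.** We measure a point by its excess $(P(x)-P_\star)_+$ and its violation $V(x)$. If $y_\star\in L^2$ exists, Lemma 2.1 gives
$$
|P(x)-P_\star|\le(P(x)-P_\star)_++\|y_\star\|_2V(x),\tag{2.3}
$$
so these two quantities control the two-sided criterion of [1].

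## 3 Algorithm & Convergence

Fix a starting point $x_0$. In the general convex case we are also given $R>0$ with $\|x_0-x_\star\|\le R$. The building block is a constant-step run that monitors its own violations and movement.

> **Run$(\alpha,m)$.** Set $z_0=x_0$. For $k=1,2,\dots$, draw a fresh sample $\xi_k$ and compute
> $$z_k=T_\alpha(z_{k-1},\xi_k),\qquad q_k=\rho(z_{k-1},\xi_k)^2+\|z_k-z_{k-1}\|^2,$$
> $$W_k=\|z_k-x_0\|^2+\sum_{i\le k}q_i.$$
> Stop at the first index $\tau$ with $W_\tau\ge16R^2$ or $\tau=m$. If $W_\tau\ge16R^2$, raise an *alarm*. The iterates of the run are $z_1,\dots,z_\tau$.

> **Algorithm 1** ($n$ steps in total).
>
> *Case 1 (general convex).* Choose $0<\alpha_0\le1/(4L)$. For $j=0,1,\dots$, execute Run$(2^{-j}\alpha_0,m)$, where $m$ is the number of unused steps, until no steps remain. Return the average $\bar x$ of all $n$ iterates.
>
> *Case 2 (restricted strongly convex).* Let $k_0=\max\{1,32L/\mu\}$ and $t_k=k+k_0-1$. For $k=1,\dots,n$, set $x_k=T_{8/(\mu t_k)}(x_{k-1},\xi_k)$. Return the average $\bar x$ of the $x_k$ with weights $t_k(t_k+1)$.

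Both cases rest on a pathwise variant of the descent estimate of [1] that retains the observable quantity $q$.

**Lemma 3.1.** *Let $\alpha L\le1/4$. For fixed $x$, put $x^+=T_\alpha(x,\xi)$, $e=\nabla f(x,\xi)-\nabla F(x)$ and $q=\rho(x,\xi)^2+\|x^+-x\|^2$. Then $\mathbb EV(x^+)^2\le2\mathbb Eq$, and almost surely*
$$
2\alpha(P(x^+)-P_\star)+\tfrac14q\le\|x-x_\star\|^2-\|x^+-x_\star\|^2+4\alpha^2\|e\|^2+2\alpha\langle e,x_\star-x\rangle .
$$

The next lemma is the key to Case 1. It takes over the role that the saddle point plays in [1].

**Lemma 3.2.** *Consider Run$(\alpha,m)$ with $\alpha L\le1/4$. Let $e_k$ be the gradient error at step $k$, and let $M=\sum_{k\le\tau}\langle e_k,x_\star-z_{k-1}\rangle$.*

*(a) With $\chi=1$ if there is an alarm and $\chi=0$ otherwise,*
$$
\sum_{k\le\tau}(P(z_k)-P_\star)\le\frac{(2-6\chi)R^2}{3\alpha}+2\alpha\sum_{k\le\tau}\|e_k\|^2+M .
$$

*(b) $\ \mathbb E\sum_{k\le\tau}V(z_k)^2\le272R^2+72\alpha^2(m\sigma^2+G^2)$.*

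*(c) If $\alpha\sqrt m\,(\sigma+\Lambda_m)\le R/32$, an alarm has probability at most $1/2$.*

By (a), an alarm at step size $\alpha$ gains $4R^2/(3\alpha)$. This is exactly the cost of a subsequent run at step size $\alpha/2$.

### 3.1 Convergence for General Convex Objectives

Put
$$
\ell_n=\Big\lceil\log_2\Big(1+\frac{32\alpha_0\sqrt n\,(\sigma+\Lambda_n)}{R}\Big)\Big\rceil .
$$

**Theorem 3.3.** *The output of Algorithm 1, Case 1, satisfies*
$$
\begin{aligned}
\mathbb E(P(\bar x)-P_\star)_+&\le\frac{2R^2}{3\alpha_0n}+2\alpha_0\sigma^2+\frac{5\sigma R}{\sqrt n},\\
\mathbb EV(\bar x)^2&\le\frac{272R^2(\ell_n+2)+96\alpha_0^2(n\sigma^2+G^2)}{n}.
\end{aligned}
$$

Take $\alpha_0=\min\{1/(4L),\eta/\sqrt n\}$ with any fixed $\eta>0$. The excess is then $O(1/\sqrt n)$, and $\ell_n=O(\log n)$ by Lemma 2.1.

If $y_\star\in L^2$ exists, then $\ell_n=O(\log(2+\|y_\star\|_2))$ is bounded in $n$. By (2.3), all three bounds in the general convex theorem of [1] then improve to $O(1/\sqrt n)$. The dependence on $\|y_\star\|_2$ also improves. It disappears from the upper objective bound, where it was quadratic. In the violation bound it drops from linear to the square root of a logarithm. If $n$ is not known in advance, restarting with doubled budgets costs a constant factor.

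The remaining factor $\ell_n$ is not a statistical necessity. Draw $2n$ independent samples $\xi_1,\dots,\xi_n,\xi_1',\dots,\xi_n'$ and define
$$
C_n=\Big\{x:\ \|x-x_0\|^2+\sum_{i=1}^n\rho(x,\xi_i)^2\le R^2\Big\},
$$
$$
\hat x=\operatorname*{argmin}_{x\in C_n}\Big\{J(x):=\frac1n\sum_{i=1}^nf(x,\xi_i')+h(x)+\frac\gamma2\|x-x_0\|^2\Big\}.\tag{3.1}
$$
This is a convex program with a single smooth constraint, and $x_\star\in C_n$ almost surely.

**Theorem 3.4.** *Suppose, as in [1], that each $f(\cdot,\xi)$ is convex and differentiable. Let $\gamma=3\sigma/(R\sqrt n)+L/n>0$. Then*
$$
\mathbb E(P(\hat x)-P_\star)_+\le\frac{3\sigma R}{\sqrt n}+\frac{LR^2}{2n},\qquad
\mathbb EV(\hat x)^2\le\frac{12R^2}{n+1},
$$
$$
\mathbb E(P_\star-P(\hat x))_+\le\frac{4\Lambda_nR}{\sqrt n}.
$$

The first two bounds are uniform over all distributions of the constraints. The violation bound involves neither the objective nor the dimension.

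### 3.2 Convergence for Restricted Strongly Convex Objectives

Here we assume only that $\Lambda_n(\mu)<\infty$ for a known $\mu>0$. No radius is needed.

This covers the setting of [1]. The definition of restricted strong convexity given there makes $(0,0)$ admissible. The inequality used in the proof there is
$$
P(x)-P_\star+\frac{V(x)^2}{2\beta}\ge-\frac\beta2\|y_\star\|_2^2+\frac\mu2\|x-x_\star\|^2 ,
$$
and its validity for all $\beta>0$ is equivalent to admissibility of $(\|y_\star\|_2,0)$. By Lemma 2.1, the assumption also covers every strongly convex $P$, with or without a multiplier.

**Theorem 3.5.** *Let $n\ge k_0$ and*
$$
B_n=\frac{6k_0^2\|x_0-x_\star\|^2}{n}+\frac{6144(\sigma+\Lambda_n(\mu))^2}{\mu^2}.
$$
*The output of Algorithm 1, Case 2, satisfies*
$$
\mathbb E|P(\bar x)-P_\star|\le\frac{\mu B_n}{3n},\qquad
\mathbb EV(\bar x)^2\le\frac{16B_n}{n^2},\qquad
\mathbb E\|\bar x-x_\star\|^2\le\frac{B_n}{2n}.
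$$

In the setting of [1], the objective error and the violation are both $O(1/n)$. For strongly convex $P$ with a multiplier in $L^p$, they are $O(n^{2/p-2})$ and $O(n^{1/p-3/2})$. With no multiplier, the violation is still $O(1/\sqrt n)$.

### 3.3 Lower Bounds

The terms $\sigma R/\sqrt n$ and $\sigma^2/(\mu n)$ are needed already without sampled constraints [2]. We show that the terms caused by the constraints are needed too.

Let $d=1$, $x_0=0$ and $A(\xi)=1$. Under the distribution $\mathcal D_{c,n}$, let $b(\xi)=\{c\}$ with probability $1/(2n)$ and $b(\xi)=\mathbb R$ otherwise. An *estimator* is any randomized rule that knows $P$ and sees $n$ samples.

**Theorem 3.6.** *Let $1\le p\le2$, $K>0$ and $\kappa=K(2n)^{1/p-1}$. The instances in (a) and (b) have multipliers with $\|y_\star\|_p\le K$.*

*(a) For $P(x)=\kappa x$ and $c\in\{0,R\}$, every estimator has*
$$\max_c\mathbb EV(\hat x)^2\ge\frac{R^2}{16n},\qquad\max_c\mathbb E|P(\hat x)-P_\star|\ge\frac{\kappa R}4 .$$

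*(b) For $P(x)=\mu x^2/2$ and $c\in\{0,\kappa/\mu\}$, every estimator has*
$$\max_c\mathbb EV(\hat x)^2\ge\frac{\kappa^2}{16\mu^2n},\qquad\max_c\mathbb E|P(\hat x)-P_\star|\ge\frac{\kappa^2}{8\mu}.$$

*(c) Let $P(x)=-x$. Suppose a sequence of estimators has $\mathbb E(P(\hat x_n)-P_\star)_+\to0$ under $\mathcal D_{c,n}$ for every fixed $c>0$. Then $n\,\mathbb EV(\hat x_n)^2\to\infty$ under $\mathcal D_{0,n}$.*

By Lemma 2.1, parts (a) and (b) match the corresponding terms of Theorems 3.4 and 3.5 up to absolute constants, for every $p$. Part (a) with $p=1$ rules out a uniform two-sided objective rate without a multiplier assumption. Part (c) shows that Theorem 3.4 needs the radius as an input.

## 4 Extensions

**Searching for the step size.** The cancellation in Lemma 3.2(a) needs only two adjacent step sizes, with an alarm at the larger one and none at the smaller one. Such a pair can be found by bisection.

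Fix $m$ and $0<\alpha_0\le1/(4L)$, and let "trying $j$" mean executing Run$(2^{-j}\alpha_0,m)$ on fresh samples.

1. Try $j=0,1,2,4,8,\dots$ until a run raises no alarm. If this happens at $j=0$, return the average of that run.
2. Otherwise bisect between the last two exponents tried. Keep an alarm at the lower exponent and no alarm at the upper one.
3. When the two exponents are adjacent, return the average $\bar x$ of all iterates of their two runs.

**Theorem 4.1.** *Let $\bar N=2\log_2(\ell_m+1)+6$. This procedure takes at most $m\bar N$ steps in expectation, and*
$$
\begin{aligned}
\mathbb E(P(\bar x)-P_\star)_+&\le\frac{2R^2}{3\alpha_0m}+4\alpha_0\sigma^2+8\sigma R\sqrt{\frac{\bar N}m},\\
\mathbb EV(\bar x)^2&\le\frac{272R^2\bar N+96\alpha_0^2(m\sigma^2+G^2)}m .
\end{aligned}
$$

With $\alpha_0\asymp m^{-1/2}$ we always have $\bar N=O(\log\log m)$. Excess and violation at most $\epsilon$ therefore take $O(\epsilon^{-2}(\log\log\epsilon^{-1})^2)$ expected steps, with no multiplier. Theorem 3.4 removes the iterated logarithm from the number of samples. We do not know whether it can also be removed from the number of steps.

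**Nonlinear constraints.** Consider almost sure constraints $\varphi(x,\xi)\le0$ with $\varphi(\cdot,\xi)$ convex and $1$-Lipschitz. Set $\rho=\varphi_+$, and let $g$ be $\rho$ times a subgradient of $\varphi$. Then $\rho$ is convex and $1$-Lipschitz, and (2.1) holds. The proofs of Theorems 3.3–3.5 and 4.1 use nothing else about the constraints, so these theorems hold unchanged.

## 5 Related Works

The closest work is [1], from which we take the problem, the violation measure and the step $T_\alpha$. When an $L^2$ multiplier exists, removing the logarithms is comparatively easy. In the general convex case a constant step of order $n^{-1/2}$ in Lemma 3.1 suffices, even without $R$. In Case 2 we use polynomial averaging in the manner of [3]. The main new content is the treatment of problems without such a multiplier. See [4] for the occurrence of singular multipliers in almost surely constrained problems.

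Random projection and random feasibility methods [5, 6, 7] and the penalty model of [8] obtain their rates from linear regularity, which bounds the distance to the feasible set by a multiple of $V$. This condition fails for the disc in Section 2, where the distance is $u$ and $V\asymp u^{5/4}$. The methods of [9, 10] treat finitely many constraints and rely on a dual solution.

Multiplier-free guarantees are known in constrained online learning. For Lipschitz losses on a bounded domain, Sinha and Vaze [11] obtain $O(\sqrt n)$ regret and $O(\sqrt n\log n)$ cumulative violation. Yu, Lee and Lee [12] obtain the same orders for stochastic constraints without Slater's condition. For (1.1), online-to-batch conversion of [11] bounds the *mean* violation by $O(\log n/\sqrt n)$. That bound implies only $\tilde O(n^{-1/4})$ for $V$. Our results control the larger quantity $V$ at a faster rate than $\log n/\sqrt n$.

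Our halving rule is related to the exponential potential of [11], which also lowers the relative weight of the objective as violations accumulate, and to Morozov's discrepancy principle [13]. Bisection over step-size exponents with a computable certificate was used for parameter-free SGD by Carmon and Hinder [14].

Program (3.1) is a relaxed scenario program. The classical scenario bound [15] on the expected probability of violation is $d/(n+1)$, and margin-based bounds for high dimensions appear in [16]. Our proof combines the exchangeability argument of [15] with algorithmic stability [17, 18]. Its new ingredient is Lemma A.1, in which stability comes from the set $C_n$ and is independent of the scale of the objective. The objective estimate in Theorem 3.4 is a standard stability argument; see [18, 19].

## References

1. O. Fercoq, A. Alacaoglu, I. Necoara, V. Cevher. Almost surely constrained convex optimization. ICML, 2019. arXiv:1902.00126.
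2. A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.
3. S. Lacoste-Julien, M. Schmidt, F. Bach. A simpler approach to obtaining an $O(1/t)$ convergence rate for the projected stochastic subgradient method. arXiv:1212.2002.
4. C. Geiersbach, J. Milz. Sample-based consistency in infinite-dimensional conic-constrained stochastic optimization. arXiv:2507.06982.
5. A. Patrascu, I. Necoara. Nonasymptotic convergence of stochastic proximal point methods for constrained convex optimization. JMLR, 2018.
6. I. Necoara, N. K. Singh. Stochastic subgradient for composite optimization with functional constraints. arXiv:2204.08204.
7. A. Chakraborty, A. Nedić. Randomized feasibility methods for constrained optimization with adaptive step sizes. ICML, 2026. arXiv:2601.20076.
8. K. Mishchenko, P. Richtárik. A stochastic penalty model for convex and nonconvex optimization with big constraints. arXiv:1810.13387.
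9. Y. Xu. Primal-dual stochastic gradient method for convex programs with many functional constraints. arXiv:1802.02724.
10. M. Li, P. Grigas, A. Atamtürk. New penalized stochastic gradient methods for linearly constrained strongly convex optimization. arXiv:2202.07155.
11. A. Sinha, R. Vaze. Optimal algorithms for online convex optimization with adversarial constraints. NeurIPS, 2024. arXiv:2310.18955.
12. K. Yu, J. Lee, D. Lee. Constrained online convex optimization without Slater's condition. arXiv:2606.31480.
13. V. A. Morozov. On the solution of functional equations by the method of regularization. Soviet Math. Dokl., 1966.
14. Y. Carmon, O. Hinder. Making SGD parameter-free. COLT, 2022.
15. G. Calafiore, M. Campi. Uncertain convex programs: randomized solutions and confidence levels. Math. Program., 2005.
16. F. Lauer. Margin theory for the scenario-based approach to robust optimization in high dimension. arXiv:2303.03891.
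17. O. Bousquet, A. Elisseeff. Stability and generalization. JMLR, 2002.
18. S. Shalev-Shwartz, O. Shamir, N. Srebro, K. Sridharan. Learnability, stability and uniform convergence. JMLR, 2010.
19. H. Liu, J. Tong. Metric entropy-free sample complexity bounds for sample average approximation in convex stochastic programming. arXiv:2401.00664.

## Appendix

**Proof of Lemma 2.1.** The subgradient inequality at $x_\star$ shows that $(0,G)$ is $\mu$-admissible.

Let $y_\star$ be a multiplier. Normality gives $\langle y_\star(\xi),\Pi_{b(\xi)}(A(\xi)x)-A(\xi)x_\star\rangle\le0$. Hence
$$
P(x)-P_\star-\tfrac\mu2\|x-x_\star\|^2\ge-\mathbb E\langle y_\star(\xi),A(\xi)(x-x_\star)\rangle\ge-\mathbb E\big[\|y_\star(\xi)\|\,\rho(x,\xi)\big].
$$
For $p=2$, Cauchy–Schwarz shows that $(\|y_\star\|_2,0)$ is admissible.

For general $p$ we may assume $y_\star\neq0$. Put $t=\|y_\star\|_pn^{1/p}$. Apply Cauchy–Schwarz on the event $\|y_\star(\xi)\|\le t$, and use $\rho(x,\xi)\le\|x-x_\star\|$ on its complement. This gives the admissible pair
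$$
Y=(t^{2-p}\|y_\star\|_p^p)^{1/2},\qquad Z=t^{1-p}\|y_\star\|_p^p .
$$
Both $Y$ and $\sqrt nZ$ equal $\|y_\star\|_pn^{1/p-1/2}$. ∎

**Proof of Lemma 3.1.** Write $s=\|x^+-x\|$, $\rho=\rho(x,\xi)$ and $g=g(x,\xi)$. Since $V$ is $1$-Lipschitz, $V(x^+)^2\le2V(x)^2+2s^2$. Taking expectations gives the first claim.

Optimality in the proximal step gives
$$
2\alpha(h(x^+)-h(x_\star))+\langle2\alpha\nabla F(x)+2\alpha e+\tfrac12g,\ x^+-x_\star\rangle\le\|x-x_\star\|^2-\|x^+-x_\star\|^2-s^2 .
$$
We bound the three inner products using, respectively, convexity and smoothness of $F$, Young's inequality, and (2.1):
$$
\begin{aligned}
2\alpha\langle\nabla F(x),x^+-x_\star\rangle&\ge2\alpha(F(x^+)-F(x_\star))-\tfrac14s^2,\\
2\alpha\langle e,x^+-x_\star\rangle&\ge2\alpha\langle e,x-x_\star\rangle-4\alpha^2\|e\|^2-\tfrac14s^2,\\
\tfrac12\langle g,x^+-x_\star\rangle&\ge\tfrac12\rho^2-\tfrac12\rho s\ge\tfrac14\rho^2-\tfrac14s^2 .
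\end{aligned}
$$
Substitution proves the second claim. ∎

### A.1 General Convex Case

**Proof of Lemma 3.2.** By the stopping rule,
$$
\|z_{k-1}-x_\star\|\le5R\qquad(1\le k\le\tau).\tag{A.1}
$$
The event $\{k\le\tau\}$ is determined before $\xi_k$ is drawn. Therefore
$$
\begin{gathered}
\mathbb EM=0,\qquad\mathbb EM^2\le25R^2\sigma^2m,\qquad\mathbb E\sum_{k\le\tau}\|e_k\|^2\le m\sigma^2,\\
\mathbb E\sum_{k\le\tau}V(z_k)^2\le2\,\mathbb E\sum_{k\le\tau}q_k .
\end{gathered}\tag{A.2}
$$

(a) With $t=\|z_\tau-x_0\|$, we have
$$\|x_0-x_\star\|^2-\|z_\tau-x_\star\|^2\le2Rt-t^2\le\tfrac43R^2-\tfrac14t^2 .$$
Summing Lemma 3.1 over the run thus yields
$$
2\alpha\sum_{k\le\tau}(P(z_k)-P_\star)+\tfrac14W_\tau\le\tfrac43R^2+4\alpha^2\sum_{k\le\tau}\|e_k\|^2+2\alpha M.\tag{A.3}
$$
Use $W_\tau\ge16R^2\chi$ and divide by $2\alpha$.

(b) The stopping rule gives $\sum_{k<\tau}q_k\le16R^2$, so it remains to bound $q_\tau$. Put $u=\|z_\tau-x_\star\|$. Then $P(z_\tau)-P_\star\ge-Gu$, and Lemma 3.1 with (A.1) gives
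$$
\begin{aligned}
\tfrac14q_\tau&\le25R^2+(2\alpha Gu-u^2)+4\alpha^2\|e_\tau\|^2+10\alpha R\|e_\tau\|\\
&\le30R^2+\alpha^2G^2+9\alpha^2\|e_\tau\|^2 .
\end{aligned}
$$
Hence
$$\sum_{k\le\tau}q_k\le136R^2+4\alpha^2G^2+36\alpha^2\sum_{k\le\tau}\|e_k\|^2 ,$$
and (A.2) proves (b). Since $\|z_\tau-x_0\|^2\le32R^2+2q_\tau$, we also see that $w:=\mathbb EW_\tau$ is finite.

(c) Let $(Y,Z)$ be $0$-admissible, and put $\theta=\alpha\sqrt m(\sigma+Y+\sqrt mZ)$. By (A.1), (A.2) and Cauchy–Schwarz,
$$
\mathbb E\sum_{k\le\tau}V(z_k)\le\sqrt{2mw},\qquad\mathbb E\sum_{k\le\tau}\|z_k-x_\star\|\le m(5R+\sqrt w).
$$
Insert (2.2) into (A.3) and take expectations:
$$
\begin{aligned}
\tfrac14w&\le\tfrac43R^2+4\theta^2+10\theta R+2\sqrt2\,\theta\sqrt w\\
&\le\tfrac43R^2+84\theta^2+10\theta R+\tfrac1{40}w .
\end{aligned}
$$
By hypothesis, the infimum of $\theta$ over admissible pairs is at most $R/32$. Thus
$$\tfrac9{40}w\le\big(\tfrac43+\tfrac{84}{1024}+\tfrac{10}{32}\big)R^2\le\tfrac95R^2 ,$$
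so $w\le8R^2$. Markov's inequality gives $\mathbb P(W_\tau\ge16R^2)\le1/2$. ∎

**Proof of Theorem 3.3.** Every run except possibly the last raises an alarm. Add Lemma 3.2(a) over the runs and consider the terms containing $R^2$. If there is one run, they contribute at most $2R^2/(3\alpha_0)$. Otherwise, let $\alpha$ be the last step size. The last run contributes at most $2R^2/(3\alpha)$, its predecessor contributes $-4R^2/(3\cdot2\alpha)$, and all earlier runs contribute negative amounts. The total is then nonpositive.

In both cases, convexity of $P$ gives
$$
n(P(\bar x)-P_\star)\le\frac{2R^2}{3\alpha_0}+2\alpha_0\sum_{k=1}^n\|e_k\|^2+M_{\rm tot},
$$
where $k$ now ranges over all steps and $M_{\rm tot}$ is the sum of the terms $M$ of the runs. This sum consists of $n$ martingale differences, each with second moment at most $25R^2\sigma^2$ by (A.1). So $\mathbb E|M_{\rm tot}|\le5\sigma R\sqrt n$, and the first bound follows.

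Let $N$ be the number of runs. Every run has $m\le n$, and $\Lambda_m\le\Lambda_n$. By Lemma 3.2(c), a run with index $j\ge\ell_n$ raises an alarm with probability at most $1/2$, conditionally on the earlier runs. Hence $\mathbb EN\le\ell_n+2$. Apply Lemma 3.2(b) conditionally to each run that is started. Convexity of $V^2$ then gives
$$
n\,\mathbb EV(\bar x)^2\le272R^2\,\mathbb EN+72\alpha_0^2(n\sigma^2+G^2)\sum_{j\ge0}4^{-j},
$$
which proves the second bound. ∎

For Theorem 3.4 we first prove a deterministic leave-one-out estimate.

**Lemma A.1.** *Let $J$ be proper, closed and strictly convex. Let $\rho_1,\dots,\rho_N$ be nonnegative, convex and $1$-Lipschitz, and put $H(x)=\|x-x_0\|^2+\sum_i\rho_i(x)^2$. Suppose $\{H\le R^2\}$ meets $\operatorname{dom}J$. If $u_i$ minimizes $J$ over $\{H-\rho_i^2\le R^2\}$, then*
$$
\sum_{i=1}^N\rho_i(u_i)^2\le(2+\sqrt2)^2R^2 .
$$

*Proof.* Let $u$ minimize $J$ over $\{H\le R^2\}$. All the minimizers exist and are unique, by compactness and strict convexity. Fix $i$ and put $a=\rho_i(u)$ and $s=\|u_i-u\|$. We claim that $s\le(1+\sqrt2)a$.

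We may assume $s>0$. Then $J(u_i)<J(u)$, because $u$ is feasible for the problem defining $u_i$. For $\theta\in(0,1)$, the point $v=u+\theta(u_i-u)$ has $J(v)<J(u)$, which forces $H(v)>R^2$.

The function $H-\rho_i^2$ is $2$-strongly convex. Its value is at most $R^2-a^2$ at $u$ and at most $R^2$ at $u_i$. Also $\rho_i(v)\le a+\theta s$. Therefore
$$
R^2<H(v)\le R^2-(1-\theta)a^2-\theta(1-\theta)s^2+(a+\theta s)^2 .
$$
Subtract $R^2$, divide by $\theta$ and let $\theta\downarrow0$. We get $s^2\le a^2+2as$, which proves the claim.

It follows that $\rho_i(u_i)\le a+s\le(2+\sqrt2)\rho_i(u)$. Finally, $\sum_i\rho_i(u)^2\le H(u)\le R^2$. ∎

**Proof of Theorem 3.4.** *Violation.* Condition on the samples $\xi_i'$, which fixes $J$. Draw one more independent sample $\xi_{n+1}$, and apply Lemma A.1 with $N=n+1$ and $\rho_i=\rho(\cdot,\xi_i)$. The hypothesis of the lemma holds because $H(x_\star)\le R^2$ almost surely.

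The variables $\rho_i(u_i)$ are identically distributed, and $u_{n+1}=\hat x$ is independent of $\xi_{n+1}$. Hence
$$
\mathbb EV(\hat x)^2=\frac1{n+1}\,\mathbb E\sum_{i=1}^{n+1}\rho_i(u_i)^2\le\frac{12R^2}{n+1}.
$$

*Excess.* Now condition on $\xi_1,\dots,\xi_n$, which fixes $C_n$. Put $\varepsilon_i=f(\cdot,\xi_i')-F$, and let $v_i$ minimize $J-\varepsilon_i/n$ over $C_n$. This point does not depend on $\xi_i'$, so $\mathbb E\varepsilon_i(v_i)=0$ and $\mathbb E\|\nabla\varepsilon_i(v_i)\|^2\le\sigma^2$.

Write $D_i=\varepsilon_i(v_i)-\varepsilon_i(\hat x)$ and $s_i=\|v_i-\hat x\|$. Both $J$ and $J-\varepsilon_i/n$ are $\gamma$-strongly convex. Adding their quadratic growth inequalities at $\hat x$ and $v_i$ gives $\gamma ns_i^2\le D_i$. Convexity of $f(\cdot,\xi_i')$, smoothness of $F$ and $L\le\gamma n$ then give
$$
D_i\le\|\nabla\varepsilon_i(v_i)\|s_i+\tfrac L2s_i^2\le\|\nabla\varepsilon_i(v_i)\|\sqrt{\frac{D_i}{\gamma n}}+\frac{D_i}2 .
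$$
Thus $D_i\le4\|\nabla\varepsilon_i(v_i)\|^2/(\gamma n)$, and $-\mathbb E\varepsilon_i(\hat x)=\mathbb ED_i\le4\sigma^2/(\gamma n)$.

Let $u$ minimize $P$ over $C_n$. Since $\|u-x_0\|\le R$ and $J(\hat x)\le J(u)$,
$$
\mathbb EP(\hat x)\le\mathbb EJ(\hat x)+\frac{4\sigma^2}{\gamma n}\le P(u)+\frac{\gamma R^2}2+\frac{4\sigma^2}{\gamma n}\le P(u)+\frac{3\sigma R}{\sqrt n}+\frac{LR^2}{2n}.
$$
Both $\hat x$ and $x_\star$ lie in $C_n$, so $(P(\hat x)-P_\star)_+\le P(\hat x)-P(u)$. This proves the bound on the excess.

*Lower side.* For each $0$-admissible pair, $(P_\star-P(\hat x))_+\le YV(\hat x)+2RZ$. By the violation bound, the expectation is at most $4R(Y+\sqrt nZ)/\sqrt n$. Take the infimum over pairs. ∎

### A.2 Restricted Strongly Convex Case

**Proof of Theorem 3.5.** Fix a $\mu$-admissible pair and put $\lambda=Y+\sqrt nZ$. Let $S(x)$ be the left side of (2.2). It is convex, and $S(x)\ge\frac\mu2\|x-x_\star\|^2\ge0$. For $\alpha>0$, this inequality and two applications of Young's inequality give
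$$
2\alpha(P(x)-P_\star)\ge\alpha S(x)+\frac{\alpha\mu}4\|x-x_\star\|^2-\frac{V(x)^2}{16}-16\alpha^2Y^2-\frac{4\alpha Z^2}\mu.\tag{A.4}
$$

Let $\alpha_k=8/(\mu t_k)$ and $r_k=\mathbb E\|x_k-x_\star\|^2$. For $1\le k\le n$ we have $k_0\le t_k\le2n$. Hence
$$\alpha_kL\le\frac14,\qquad\alpha_k\ge\frac4{\mu n},\qquad\frac{4\alpha_kZ^2}\mu\le\alpha_k^2nZ^2 .$$
Lemma 3.1 gives
$$
2\alpha_k\mathbb E[P(x_k)-P_\star]+\tfrac18\mathbb EV(x_k)^2+r_k\le r_{k-1}+4\alpha_k^2\sigma^2 .
$$
Combining this with (A.4), we obtain
$$
\frac4{\mu n}\mathbb ES(x_k)+\frac1{16}\mathbb EV(x_k)^2+\Big(1+\frac2{t_k}\Big)r_k\le r_{k-1}+16\alpha_k^2(\sigma+\lambda)^2 .
$$

Multiply by $w_k=t_k(t_k+1)$ and sum over $k$. The distance terms telescope, since $w_k(1+2/t_k)=w_{k+1}$. Moreover $w_1\le2k_0^2$, $w_k\alpha_k^2\le128/\mu^2$ and $\sum_kw_k\ge n^3/3$. Jensen's inequality yields
$$
\frac4{\mu n}\mathbb ES(\bar x)+\frac1{16}\mathbb EV(\bar x)^2\le\frac B{n^2},\qquad B:=\frac{6k_0^2r_0}n+\frac{6144(\sigma+\lambda)^2}{\mu^2}.
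$$
Consequently $\mathbb EV(\bar x)^2\le16B/n^2$, $\ \mathbb ES(\bar x)\le\mu B/(4n)$ and $\mathbb E\|\bar x-x_\star\|^2\le B/(2n)$.

Finally, $|P(x)-P_\star|\le S(x)+YV(x)+Z\|x-x_\star\|$ and $\lambda\le\mu\sqrt B/78$. Thus
$$
\mathbb E|P(\bar x)-P_\star|\le\frac{\mu B}{4n}+\frac{4\lambda\sqrt B}n\le\frac{\mu B}{3n}.
$$
The algorithm does not depend on $(Y,Z)$, so we may take the infimum over pairs. ∎

### A.3 Lower Bounds and Extensions

**Proof of Theorem 3.6.** Under $\mathcal D_{c,n}$ we have $x_\star=c$ and $V(x)^2=(x-c)^2/(2n)$. A multiplier is given by $-2nP'(c)$ on the event $b(\xi)=\{c\}$ and by $0$ elsewhere. Its $L^p$ norm is $|P'(c)|(2n)^{1-1/p}$, which is at most $K$ in (a) and (b).

With probability $(1-\frac1{2n})^n\ge\frac12$, all sampled sets equal $\mathbb R$. Let $X$ be the output on this sample. Its law does not depend on $c$. For $u>0$, summing over $c\in\{0,u\}$ gives
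$$
\sum_c\mathbb EV(\hat x)^2\ge\frac{\mathbb E[X^2+(X-u)^2]}{4n}\ge\frac{u^2}{8n},\qquad
\sum_c\mathbb E|P(\hat x)-P(c)|\ge\frac{|P(u)-P(0)|}2 .
$$
Taking $u=R$ proves (a), and taking $u=\kappa/\mu$ proves (b).

In (c), write $X_n$ for $X$. The hypothesis implies $\mathbb E(c-X_n)_+\to0$ for every $c>0$, so $X_n\to\infty$ in probability. Under $\mathcal D_{0,n}$ we then have $n\,\mathbb EV(\hat x_n)^2\ge\mathbb EX_n^2/4\to\infty$. ∎

**Proof of Theorem 4.1.** Let $N$ be the number of runs. If the first phase ends at exponent $2^i$, then $N\le2i+2$. If it ends at exponent $0$, set $i=0$. By Lemma 3.2(c), each exponent $j\ge\ell_m$ raises an alarm with conditional probability at most $1/2$. Hence $\mathbb Ei\le\lceil\log_2\max\{\ell_m,1\}\rceil+1$, and $\mathbb EN\le\bar N$. Each run takes at most $m$ steps.

The output averages at least $m$ iterates. So $mV(\bar x)^2$ is at most the sum of $V^2$ over the iterates of *all* runs. No exponent is tried twice. Summing Lemma 3.2(b), as in the proof of Theorem 3.3, gives the violation bound.

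Now apply Lemma 3.2(a) to the selected runs. The terms containing $R^2$ cancel if two runs are selected, and equal $2R^2/(3\alpha_0)$ if only one is. Let $M_j$ and $E_j$ denote $M$ and $\sum_k\|e_k\|^2$ for the run with exponent $j$. Since at most two runs are selected,
$$
m(P(\bar x)-P_\star)_+\le\frac{2R^2}{3\alpha_0}+2\alpha_0\sum_{j\text{ tried}}2^{-j}E_j+\Big(2\sum_{j\text{ tried}}M_j^2\Big)^{1/2}.
$$
Each run is chosen before its samples are drawn, so (A.2) applies to it conditionally. The last two terms therefore have expectations at most $4\alpha_0m\sigma^2$ and $(50R^2\sigma^2m\bar N)^{1/2}$. Dividing by $m$ completes the proof. ∎
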